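\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bs}{\backslash}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem*{hypothesis}{Hypothesis Z}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Computing Cuspidal Hecke Eigenvalues for General Linear Groups
  in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The usual way to find the Hecke eigenclasses of a congruence
  subgroup of index~$I$ in $\GL_n$ is to solve a sparse linear system
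  with about~$I$ unknowns, at a cost of about~$I^2$.  We give an
  algorithm that lists all the cusp forms of a given level and bounded
  infinitesimal character, with their Hecke eigenvalues to any desired
  precision, in time $I^{1.63}$.  The newest bounds for matrix
  multiplication lower the exponent to $25/16+\varepsilon$.  The list
  contains the cuspidal eigenclasses in every degree of cohomology.  A
  single predicted system of eigenvalues can be tested in time
  $I^{1+\varepsilon}$.  The results hold for $\GL_n$ over any number
  field or division algebra.  They assume that Rankin--Selberg
  $L$-functions have a zero-free half-plane, a weak form of the
  generalized Riemann hypothesis.
\end{abstract}

\section{Introduction}

\subsection{The $2\times2$ Case}

The idea can be seen for $\Gamma_0(N)\subset\SL_2(\Z)$.  The index~$I$
is about~$N$, and so is the number of cusp forms, holomorphic or Maass,
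of bounded weight and Laplace eigenvalue.  Applying a small Hecke
operator~$T$ to a function~$v$ costs about~$I$ operations.  A
polynomial in~$T$ that tells the eigenforms apart has degree about~$I$,
so working with one operator costs~$I^2$.

With~$t$ commuting operators, an eigenform becomes a point of a cube in
$\R^t$.  Divide the cube into $R^t$ cells, where $R$ is a little more
than $I^{1/t}$.  If the operators are random combinations of small
Hecke operators, most eigenforms have a cell to themselves.  Each
cell~$c$ is cut out by a polynomial~$w_c$ of low degree, and the
eigenvalues of the form in that cell are ratios
$\langle Tw_cv,v\rangle/\langle w_cv,v\rangle$.

Treating the cells one by one would still cost~$I^2$.  However,
$w_c=w'w''$, where $w'$ involves the first $t/2$ operators and $w''$
involves the others, and
\[
\langle w_cv,v\rangle=\langle w''v,\,w'v\rangle .
\]
There are only about $\sqrt I$ vectors $w'v$ and $\sqrt I$ vectors
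$w''v$.  We compute these, and one matrix product then handles all the
cells.  No linear system is ever solved.

\subsection{The General Case}

Let $D$ be a finite-dimensional division algebra over~$\Q$, with
center~$F$ and $[D:F]=r^2$.  Let $A\subset D$ be a maximal order, and
put $m=nr$.  A \emph{level} is a subgroup $H\subseteq\GL_n(A/NA)$.
Enlarging~$N$ by a fixed factor, we assume that the finite primes where
$D$ ramifies divide~$N$.  Let~$I$ be the largest of $3$, $N$, and the
index of~$H$.  We assume the cosets of~$H$ are numbered, and that the
action of a matrix on a coset takes time $(\log I)^{O(1)}$.  Time means
bit operations on a random access machine.

A \emph{cusp form of level}~$H$ will mean a cuspidal automorphic
representation~$\pi$ of $\GL_n(D)$, trivial on the positive real
scalars, that has a fixed vector of level~$H$ and whose
Jacquet--Langlands transfer to $\GL_m$ over~$F$ is cuspidal.  The last
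condition is automatic when $D=F$.  We view the infinitesimal character
$\chi(\pi)$ as a point of a Euclidean space, and we fix a
bound~$\chi_0$ for it.

\begin{hypothesis}
  There is a $\theta<1$ such that $L(s,\sigma\times\sigma')\ne0$ for
  $\operatorname{Re}s>\theta$, for all unitary cuspidal representations
  $\sigma,\sigma'$ of $\GL_a(\A_F)$, $\GL_{a'}(\A_F)$ with
  $a,a'\leqslant m$.
\end{hypothesis}

This follows from the generalized Riemann hypothesis.  Let~$\alpha$ be
the exponent for multiplying a $\sqrt I\times I$ matrix by an
$I\times\sqrt I$ matrix over~$\Q$, that is, $\alpha=\omega(1,2,1)/2$.
Then $\alpha<1.626$ by~\cite{LU}.  The preprints \cite{Uzn} \cite{ABZ}
give $\alpha\leqslant25/16$.

\begin{theorem} \label{main}
  Assume Hypothesis~Z, and let $\varepsilon>0$.  There is a randomized
  algorithm which, given~$H$ and an integer $b\geqslant2$, produces a
  list in time $I^{\alpha+\varepsilon}b^{O_\varepsilon(1)}$.  Each
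  entry gives, within $2^{-b}$, the infinitesimal character of a cusp
  form of level~$H$ and its Hecke polynomials at the primes
  $\fp\nmid N$ of norm at most~$b$.  Different entries belong to
  different forms.  With probability at least $2/3$, every cusp form of
  level~$H$ with $|\chi(\pi)|\leqslant\chi_0$ is on the list.
\end{theorem}

Often a Galois representation predicts the eigenvalues, and one wants
to know whether a form with those eigenvalues exists.

\begin{theorem} \label{test}
  Assume Hypothesis~Z.  There are a constant~$C$ and a randomized
  algorithm with the following property.  The input is $H$, $b$, and
  proposed Hecke polynomials at the primes $\fp\nmid N$ of norm at most
  $(b\log I)^C$, to $C(b+\log I)$ bits.  In time $I(b\log I)^{O(1)}$
  the algorithm returns nothing, or one entry as in
  Theorem~\ref{main}.  If the data belong to a cusp form~$\pi$ of
  level~$H$ with $|\chi(\pi)|\leqslant\chi_0$, it returns the entry
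  for~$\pi$ with probability at least $2/3$.
\end{theorem}

Let~$\rho$ be an irreducible algebraic coefficient system, and let
$\chi_\rho$ be the infinitesimal character of its dual.  By Wigner's
lemma \cite[I.4]{BW}, $\pi$ can contribute to cohomology with
coefficients in~$\rho$ only if $\chi(\pi)=\chi_\rho$.  Taking
$\chi_0\geqslant|\chi_\rho|$ gives the following.

\begin{corollary}
  With probability at least $2/3$, the entries within $2^{-b}$
  of~$\chi_\rho$ include every cusp form that contributes, in any
  degree, to the cohomology of level~$H$ with coefficients in~$\rho$.
  If no cusp form of level~$H$ has
  $0<|\chi(\pi)-\chi_\rho|\leqslant2^{1-b}$, these entries are exactly
  the cusp forms with $\chi(\pi)=\chi_\rho$.
\end{corollary}

The results have three limitations.  They are conditional.  They are
numerical, so they do not see torsion classes, and they cannot tell a
Laplace eigenvalue~$0$ from one below~$2^{-b}$.  Finally, the algorithm
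has not been implemented, and its logarithmic factors are large.

Section~\ref{sec:back} fixes notation.  Section~\ref{sec:sep} shows
that small primes separate a cusp form from the rest of the spectrum.
It is the only place where Hypothesis~Z enters.
Section~\ref{sec:samp} replaces the Hecke operators by sparse matrices,
and Section~\ref{sec:vec} constructs the function~$v$.  The two
theorems are proved in Section~\ref{sec:alg}.

\subsection{Related Work}

Ash and Rudolph \cite{AR} compute Hecke operators in the top degree of
cohomology, and Gunnells \cite{Gun} does so one degree lower.
McConnell and MacPherson \cite{MM}, whose paper is our starting point,
treat all degrees for $\GL_n(D)$.  Their geometric work is done once
for all levels.  What remains at each level is linear algebra in
dimension proportional to~$I$, for which Wiedemann's method \cite{Wie}
takes about $I^2$ field operations.  For the resulting tables, see
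\cite{AGG} \cite{AGM} \cite{Por}.  There are special methods for
classical modular forms \cite{BB}, and Ba\"it and Page \cite{BP}
compute the cohomology of Shimura curves in quasi-linear time.  We know
of no earlier subquadratic method, exact or numerical, for finding the
cuspidal eigenclasses of a Bianchi group or of $\SL_3(\Z)$.  For high
precision computation of Maass forms at a fixed level, see~\cite{BSV}.

Several ingredients are borrowed.  Splitting $w_c$ in two is the
baby-step giant-step idea of \cite{PS} \cite{Sho}.  Isolating
frequencies by random hashing comes from sparse Fourier transforms
\cite{HIKP}, and random combinations of commuting matrices are used
in~\cite{HKP}.  Separating cusp forms by small primes under the Riemann
hypothesis is classical \cite[Ch.~5]{IK}.  The weighted covolumes in
Section~\ref{subsec:prop} follow~\cite{EMM}.

\section{Background on Lattices and Automorphic Forms}
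\label{sec:back}

The letters $C$ and~$c$, when used as constants, are positive and may
change from line to line.  They depend only on $A$, $n$, $\chi_0$,
and~$\theta$, as do the exponents written $O(1)$.

Put $S=D\otimes\R$ and fix an inner product on~$S^n$.  Let
$G\subset\GL_n(S)$ be the subgroup preserving volume, acting on the
right.  A \emph{lattice} is a $\Z$-lattice $L\subset S^n$ of
covolume~$1$ that is a left $A$-module.  A \emph{level structure} is an
isomorphism $L/NL\cong(A/NA)^n$ modulo~$H$.  The lattices with level
structure form the space
\[
Y=\GL_n(D)\R_+\bs\GL_n(D\otimes\A)/K_H ,
\]
where $K_H$ is the compact open subgroup defined by~$H$.  Haar measure
on~$G$ gives~$Y$ volume $O(I)$.  The \emph{height} of $y\in Y$ is
$\ell(y)=\max(0,-\log\lambda_1)$, where $\lambda_1$ is the length of a
shortest non-zero vector of its lattice.

By \cite{Lan}, $L^2(Y)$ is a direct integral of representations induced
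from the discrete spectra of Levi subgroups.  By \cite{MW} and
\cite{BR}, each of these transfers to an isobaric
representation~$\tau$ of $\GL_m(\A_F)$, with the same infinitesimal
character and the same Satake parameters away from~$N$.  There are
three types.
\begin{itemize}
\item \emph{Cuspidal} $\tau$.  These correspond one-to-one to the cusp
  forms of level~$H$.
\item \emph{Eisenstein} $\tau=\sigma_1\boxplus\dots\boxplus\sigma_k$,
  with $k\geqslant2$ and all $\sigma_i$ unitary cuspidal.
\item \emph{Degenerate} $\tau$, which involve a residual
  representation.  At every $\fp\nmid N$ they have a Satake parameter
  of absolute value at least $\Nm\fp^{1/2}$.
\end{itemize}
For the first two types, the Satake parameters have absolute value at
most $\Nm\fp^{1/2-1/(m^2+1)}$, and the analogous bound holds at the
ramified and infinite places \cite{LRS} \cite{MS}.  The analytic
conductors of their cuspidal constituents are at most
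$(N(2+|\chi(\tau)|))^C$, because the transfer preserves
depth~\cite{ABPS}.  The conductor of a pair is bounded by a power of
the product of the two conductors~\cite{BH}.

For a prime power $\fq=\fp^j$ prime to~$N$, let $a_\tau(\fq)$ be the
sum of the $j$-th powers of the Satake parameters at~$\fp$.  By
Newton's identities, it is the eigenvalue of an explicit combination of
the operators that sum over sublattices of a given index.  This
operator and its adjoint have the form
\begin{equation} \label{hecke}
f\longmapsto\Big(y\mapsto\sum_{y'}c(y,y')f(y')\Big).
\end{equation}
Here the \emph{neighbors} $y'$ are rescaled sublattices or
superlattices.  Their indices, their number, $\sum|c(y,y')|$, and the
time needed to list them are all at most $\Nm\fq^C$.

\begin{definition}
  Given $x\geqslant\log I$, let $T_1,\dots,T_d$ be the real and
  imaginary parts of these operators for $\Nm\fq\leqslant x$, all
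  multiplied by $x^{-C}$ so that the absolute values of all their
  coefficients~\eqref{hecke} at a point add up to at most~$1$.  Let
  $z(\tau)\in\R^d$ be their vector of eigenvalues.  Let
  $\chi(\tau)$ be the vector of eigenvalues of fixed, formally
  self-adjoint generators $Z_i$ of the center of the enveloping algebra
  of~$G$.  Put $\zeta(\tau)=(z(\tau),\chi(\tau))$.
\end{definition}

Thus $\|z(\tau)\|_1\leqslant1$.  The $T_a$ commute with each other and
with~$G$.

\section{Separating the Spectrum}
\label{sec:sep}

Let $E\geqslant2\log I$.  Call~$\tau$ \emph{moderate} if
$|\chi(\tau)|\leqslant2^{6E}$.

\begin{theorem} \label{sep}
  Assume Hypothesis~Z.  For suitable $x=E^{O(1)}$ and
  $\delta=E^{-O(1)}$, the following hold.
  \begin{enumerate}
  \item[(a)] If $\pi$ is cuspidal, $\tau\ne\pi$, and both are moderate,
    then $\|z(\pi)-z(\tau)\|_\infty\geqslant\delta$.
  \item[(b)] Given $z(\tau)$ within $x^{-C}$ for a moderate~$\tau$, one
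    can decide in time $E^{O(1)}$ whether $\tau$ is cuspidal.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\fp$ lie over the least prime not dividing~$N$.  Its norm is
  $E^{O(1)}$, so we may assume $x\geqslant\Nm\fp^m$.  Then $z(\tau)$
  determines the Hecke polynomial at~$\fp$.  The bounds on Satake
  parameters in Section~\ref{sec:back} leave a gap of size at least~$c$
  between the degenerate type and the other two.  Hence degenerate
  $\tau$ can be recognized, and they satisfy~(a).  We now consider only
  the other types.

  Let $\varphi$ be the fourfold convolution of the uniform probability
  density on $[-\frac14,\frac14]$, and let
  $\Phi(s)=\int\varphi(u)e^{su}\,du$.  Then $\Phi(0)=1$, $\Phi$ is
  non-negative on the imaginary axis, and $\Phi(s)\ll(1+|s|)^{-4}$ in
  vertical strips.  With $\Lambda$ the von Mangoldt function, put
  \[
  P_V(\tau,\tau')=\sum_{(\fq,N)=1}\frac{\Lambda(\fq)}{\Nm\fq}\,
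  a_\tau(\fq)\overline{a_{\tau'}(\fq)}\,
  \varphi\Big(\log\frac{\Nm\fq}{V}\Big).
  \]
  Fix $0<\kappa<\frac12\min(1-\theta,\,2/(m^2+1))$.  By the local
  bounds, restoring the primes dividing~$N$ changes the sum by
  $O(V^{-\kappa}\log N)$.  The completed sum is
  \[
  \frac1{2\pi i}\int_{(2)}
  -\frac{L'}{L}(1+s,\tau\times\wt\tau')\,\Phi(s)V^s\,ds .
  \]
  Move the contour to $\operatorname{Re}s=-\kappa$.  This line has
  distance at least~$\kappa$ from all zeros and poles, and the
  logarithm of the conductor is $O(E)$.  So $L'/L\ll E\log(2+|s|)$
  there, by the expansion over zeros \cite[Prop.~5.7]{IK}.  We obtain
  \begin{equation} \label{explicit}
    P_V(\tau,\tau')=\sum\Phi(i\lambda)V^{i\lambda}+O(EV^{-\kappa}).
  \end{equation}
  The sum runs over the pairs of constituents $\sigma$ of~$\tau$ and
  $\sigma'$ of~$\tau'$ with $\sigma'\cong\sigma\otimes|\det|^{i\lambda}$
  for some $\lambda\in\R$.  Choose $V_0=E^{O(1)}$ so that the error is
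  less than $2^{-m^2-2}$ for $V\geqslant V_0$, and take
  $x\geqslant3V_0^{m^2}$.

  In~(a), the main term is~$1$ for $(\pi,\pi)$.  It is~$0$ for
  $(\pi,\tau)$, since both central characters are trivial on~$\R_+$.
  Thus $|P_{V_0}(\pi,\pi)-P_{V_0}(\pi,\tau)|\geqslant\frac12$, and some
  $|a_\pi(\fq)-a_\tau(\fq)|$ is at least $x^{-C}$.

  For~(b), let $u(j)+1$ be the main term of $P_V(\tau,\tau)$ at
  $V=V_0^j$.  If $\tau$ is cuspidal, $u$ is identically zero.  If
  $\tau$ is Eisenstein, then $u(0)\geqslant1$ by the positivity
  of~$\Phi$.  The sequence~$u$ satisfies a linear recurrence of order
  at most~$m^2$ whose characteristic roots have absolute value~$1$.
  Therefore $|u(j)|\geqslant2^{-m^2}$ for some $1\leqslant j\leqslant
  m^2$.  By~\eqref{explicit}, computing these $m^2$ sums distinguishes
  the two cases.
\end{proof}

\section{Sampling the Hecke Operators}
\label{sec:samp}

\subsection{Charts}
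\label{subsec:charts}

Choose coordinates on the Lie algebra of~$G$, and let $|X|$ be the
largest absolute value of a coordinate.  Scale them so that $e^X-1$ has
operator norm at most $1/10$ for all complex~$X$ with $|X|\leqslant3$.
Suppose each function $X\mapsto f(ye^X)$, for $y\in Y$, extends
holomorphically to this polydisc.  We write $\|f\|_*$ for the supremum
of the absolute values of all these extensions.  Since $T_a$ commutes
with~$G$, we have $\|T_af\|_*\leqslant\|f\|_*$.

Given a lattice~$L$ of height~$\ell$, the LLL algorithm \cite{LLL}
yields $D$-independent vectors $v_1,\dots,v_n\in L$, of increasing
length, that attain the successive minima over~$D$ up to a constant.
By Minkowski's second theorem, $\bigoplus Av_i$ has bounded index
in~$L$, and the matrix with rows $v_i/|v_i|$ lies in a fixed compact
subset of $\GL_n(S)$.  So $L=L'ag$.  Here $L'$ belongs to a fixed
finite set of lattices, $g$ lies in a fixed compact subset of~$G$, and
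$a\in G$ is diagonal with entries $e^{k_i}$, for integers
$k_i=O(1+\ell)$.  Cover the compact set by finitely many sets
$\{g'e^X:|X|<\frac12\}$.  We call the lattices $L'ag'$ the
\emph{centers}.  We have shown that each lattice of height at
most~$\ell$ is $L_0e^X$, with $|X|\leqslant1$, for one of
$(2+\ell)^{O(1)}$ centers~$L_0$, and that $L_0$ and~$X$ can be found in
polynomial time.

Let $u\geqslant2$.  The \emph{nodes} of a center~$L_0$ are the lattices
$L_0e^X$, with all their level structures, where $X$ runs through the
product Chebyshev grid of degree~$u$ in the cube $|X|\leqslant1$.
Polynomial interpolation gives, for each $y\in Y$, a row vector $e_y$
supported on $u^{O(1)}$ nodes of height at most $\ell(y)+C$, with
\begin{equation} \label{interp}
\|e_y\|_1\leqslant u^C,\qquad |e_yf-f(y)|\leqslant C\,2^{-u}M.
\end{equation}
Here $M$ bounds~$f$ on the polydisc around the center used for~$y$.
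Indeed, the Taylor polynomial of degree~$u$ in each variable has error
$O(3^{-u}M)$, and the Lebesgue constant is at most~$u^C$.  We may round
the entries of $e_y$ to $O(u)$ bits.

\subsection{Sparse Matrices}

\begin{theorem} \label{samp}
  Let $J,B\geqslant2$.  In time $I(xJB)^{O(1)}$ one can construct a
  set~$\Xi$ of $I(xJB)^{O(1)}$ nodes, and matrices $\wt T_a$ indexed
  by~$\Xi$ with $(xJB)^{O(1)}$ non-zero entries in each row, such that
  \[
  \big|e_y\,w(\wt T)\,f|_\Xi-(w(T)f)(y)\big|\leqslant2^{-B}\|f\|_*
  \]
  for every word~$w$ of length at most~$J$ and every~$y$ of height at
  most~$J$.
\end{theorem}

\begin{proof}
  Passing from a node to a neighbor, and then to the nodes that
  interpolate it, raises the height by at most $h=C\log(2x)$.  Put
  $\ell_0=J+(J+1)h$.  At a node~$\xi$ of height at most~$\ell_0$, let
  the row of $\wt T_a$ be $\sum_{y'}c(\xi,y')e_{y'}$, rounded, with the
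  coefficients~\eqref{hecke} of~$T_a$.  Let $\Xi$ contain the nodes of
  all centers needed up to height $\ell_0+h$, and let the remaining
  rows be zero.  The lattice computations are the same for all level
  structures, which are merely permuted.

  Let $\epsilon_j\|f\|_*$ bound the difference between
  $w(\wt T)f|_\Xi$ and $w(T)f$, for words of length~$j$, at nodes of
  height at most $\ell_0-jh$.  Apply~\eqref{interp} to the functions
  $w(T)f$, whose norms are at most $\|f\|_*$.  We may take
  $\epsilon_0=0$ and $\epsilon_{j+1}=u^C\epsilon_j+C2^{-u}$.  After a
  last interpolation at~$y$, the error is at most
  $u^{CJ}2^{-u}\|f\|_*$.  It suffices to take $u=C(J+B)^2$.
\end{proof}

The $\wt T_a$ need not commute or be self-adjoint.  To evaluate a
polynomial at~$\wt T$, we fix an expression for it and expand that
expression into words.

\section{A Function That Detects Every Cusp Form}
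\label{sec:vec}

\subsection{Statement of the Result}

Regard $g\in G$ as a real matrix in an orthonormal basis of~$S^n$, and
put
\[
k(g)=\exp\big(-s\operatorname{tr}((g-1)(g-1)^t)\big),
\]
where $s$ is a large constant.  For $y\in Y$ define
\[
v_y(y')=\sum_{g:\,yg=y'}k(g),\qquad
(Kf)(y)=\int_Gf(yg)k(g)\,dg=\langle f,v_y\rangle .
\]
Given a finite sum $\nu=\sum c_y\delta_y$ of point evaluations with
real coefficients, let $v=\sum c_yv_y$.  Let $\mu$ be the spectral
measure of~$v$ for the $T_a$ and~$Z_i$.  It is a positive measure
carried by the points $\zeta(\tau)$.  For polynomials $P$ and~$Q$,
\begin{equation} \label{moment}
\int P(z)Q(\chi)\,d\mu=\langle P(T)Q(Z)v,v\rangle=\nu(P(T)F_Q),
\qquad F_Q=KQ(Z)v.
\end{equation}

\begin{theorem} \label{vec}
  There are at most $I^C$ cusp forms of level~$H$ with
  $|\chi(\pi)|\leqslant\chi_0$.  One can choose~$\nu$ at random,
  supported on $I(\log I)^{O(1)}$ points of height $O(\log\log I)$ and
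  with coefficients at most~$I^C$, so that the following hold.
  \begin{enumerate}
  \item[(a)] $\int(1+|\zeta|^4)\,d\mu\leqslant I^C$.
  \item[(b)] For monomials~$Q$ of degree at most~$2$, we have
    $\|F_Q\|_*\leqslant I^C$.  The values of $F_Q$ on the set~$\Xi$ of
    Theorem~\ref{samp} can be computed to $B'$ bits in time
    $I(xJBB')^{O(1)}$.
  \item[(c)] With probability at least $9/10$, each of these cusp forms
    has $\mu(\{\zeta(\pi)\})\geqslant I^{-C}$.
  \end{enumerate}
\end{theorem}

The low height is essential.  Standard estimates confine a cusp form
only to height $O(\log I)$, where the sum defining $v_y$ is too long to
evaluate.  We use the Hecke relations to move down from there.

\subsection{Descending from the Cusps}
\label{subsec:prop}

\begin{lemma}
  Let $p\nmid N$ be a prime, and let $f$ be a smooth function on~$Y$
  belonging to a cusp form.  Then
  \[
  |f(y)|\leqslant(p\,e^{\ell(y)})^C\sup_{\ell(y')\leqslant C\log p}|f(y')|.
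  \]
\end{lemma}

\begin{proof}
  For $n=1$ the height is bounded, so assume $n\geqslant2$.  Put
  $q=|A/pA|$, $\beta=n^{-2}\log p$, and $n_i=i(n-i)$.  For a
  $D$-subspace $V\subseteq\Q L$, let $d_L(V)$ be minus the logarithm of
  the covolume of $L\cap V$.  We have
  \[
  d_L(V)+d_L(V')\leqslant d_L(V\cap V')+d_L(V+V').
  \]
  Let $Y(h)$ be the set where $d_L(V)\leqslant hn_{\dim V}$ for
  all~$V$.  The least such $h\geqslant0$ satisfies
  $1+h\asymp1+\ell(y)$.  It is therefore enough to prove
  \begin{equation} \label{descend}
    \sup_{Y(h)}|f|\leqslant p^C\sup_{Y(h-\beta)}|f|
    \qquad\text{for }h\geqslant(n+1)\log q .
  \end{equation}

  At a point of $Y(h)$, call the index~$j$ \emph{active} if some~$V$ of
  dimension~$j$ has $d_L(V)>(h-\beta)n_j$.  Suppose $j$ is active
  at~$y$, and fix such a~$V$.  Let $V'$ have dimension~$i$, with
  neither of $V,V'$ contained in the other.  Then
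  $n_{\dim V\cap V'}+n_{\dim(V+V')}\leqslant n_i+n_j-2$, so
  \begin{equation} \label{slack}
    d_L(V')\leqslant hn_i-2h+\beta n_j\leqslant(h-\beta)n_i-n\log q .
  \end{equation}

  Since $A$ is maximal, $L=W\oplus U$ with $W=L\cap V$.  Put
  $M=pW\oplus U$.  Consider the Hecke operator that sums over all
  $L'\supset M$ with $L'/M\cong(A/pA)^j$.  One of these is~$L$.  The
  operator has at most $p^C$ terms, and $f$ is an eigenfunction with
  eigenvalue at most $p^C$ in absolute value.  Thus $|f(y)|$ is at most
  $p^C$ times the largest value of $|f|$ at the rescaled~$M$ and at the
  $L'\ne L$.

  We compare these lattices with~$L$.  Suppose $V'$ contains~$V$ or is
  contained in it.  Then $M\cap V'$ has index $q^{\min(i,j)}$ in
  $L\cap V'$, and index at most $q^{\min(i,j)}$ in $L'\cap V'$.
  Rescaling~$M$ multiplies the covolume of $M\cap V'$ by $q^{-ij/n}$.
  In all cases, $d(V')$ does not increase.  For $V'=V$ it decreases by
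  at least $\log p$ at each $L'\ne L$, and by $(n_j/n)\log q$ at~$M$.
  Both amounts exceed $\beta n_j$.  For any other~$V'$, the increase is
  at most $n\log q$, which \eqref{slack} absorbs.

  All the new points therefore lie in $Y(h)$.  At each of them $j$ is
  inactive, and no index has become active.  Repeating this at most
  $n-1$ times proves~\eqref{descend}.
\end{proof}

\subsection{Proof of Theorem~\ref{vec}}

Two solutions of $yg=y'$ differ by an automorphism of the lattice
of~$y$.  So there are at most $(Re^{\ell(y)})^C$ solutions with
$\|g\|\leqslant R$, for $R\geqslant2$, uniformly in~$y'$.  Each
derivative of~$k$ is $O(e^{-c\|g\|^2})$, and so is $k(e^{-X}g)$ for
complex $|X|\leqslant3$.  It follows that each derivative of $v_y$ is
$O(e^{C\ell(y)})$, with $C$ independent of the derivative.  By
Cauchy--Schwarz, the same bound holds for $Kf$, for its derivatives,
and for its extension to the polydisc at~$y$, whenever $\|f\|_2=1$.

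For any~$\nu$ of the stated size, this proves~(a) and the bound on
$\|F_Q\|_*$.  Next,
\[
F_Q(y')=\sum_yc_y\sum_{g:\,yg=y'}k_Q(g),\qquad
k_Q(g)=\int_G(Q(Z)k)(gh)\,k(h)\,dh .
\]
Since $\|g\|\leqslant\|gh\|\,\|h\|^C$, we have
$k_Q(g)\ll\exp(-c\|g\|^c)$.  Only the terms with
$\|g\|\leqslant(B'\log I)^C$ matter.  For each pair of lattices there
are $(B'\log I)^{O(1)}$ of them, found by listing the possible images
of a reduced basis.  Each integral is effectively supported on a region
of polynomial size, where its integrand is an explicit analytic
function.  Subdivision and Taylor expansion evaluate it in polynomial
time.  Summing over the level structures proves~(b).

Now let $\pi$ be a cusp form with $|\chi(\pi)|\leqslant\chi_0$.  Its
lowest types for a maximal compact subgroup of~$G$ lie in a fixed
finite set.  So $\pi$ contains a unit vector $f_0\in L^2(Y)$ with
$\|Xf_0\|_2\ll|X|$.  If $s$ is large, $k$ is concentrated near the
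identity, and $f=Kf_0$ has $\|f\|_2\gg1$.

We recall why $f$ decays.  At a point~$y$ of large height~$\ell$, some
ratio $|v_{j+1}|/|v_j|$ from Section~\ref{subsec:charts} is at least
$e^{c\ell}$.  Take the unipotent radical of the stabilizer of
$Sv_1+\dots+Sv_j$.  Its orbit through~$y$ is a torus of diameter
$O(Ne^{-c\ell})$, on which $f$ has mean zero.  When this diameter is
bounded, repeated use of the mean value inequality gives
$f(y)\ll_a(Ne^{-c\ell})^ae^{C\ell}$ for every~$a$.  Hence at least half
of $\|f\|_2^2$ comes from height at most $C\log I$, and
$|f|\gg I^{-1/2}$ somewhere in that region.

Apply the Lemma with the least $p\nmid N$, which is $O(\log I)$.  It
gives a point of height $O(\log\log I)$ where $|f|\geqslant I^{-C}$.
Let $\mathcal N$ be the set of nodes of degree $u=\lceil C\log I\rceil$
for the centers of that region.  By~\eqref{interp},
\begin{equation} \label{large}
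\max_{y\in\mathcal N}|\langle f_0,v_y\rangle|\geqslant I^{-C}.
\end{equation}
The vectors $f_0$ for different~$\pi$ are orthonormal, and
$\sum_{\mathcal N}\|v_y\|_2^2\leqslant I^C$.  So \eqref{large} and
Bessel's inequality bound the number of~$\pi$ by some $I^{C_0}$.

Choose the $c_y$, for $y\in\mathcal N$, independently and uniformly
among the integers from $1$ to $\lceil10I^{C_0}\rceil$.  Fix all of
them except the one where the maximum~\eqref{large} occurs.  At most
one value of that coefficient makes $|\langle f_0,v\rangle|$ less than
half the maximum.  Since
$\mu(\{\zeta(\pi)\})\geqslant|\langle f_0,v\rangle|^2$, a union bound
proves~(c). \qed

\section{Computing the Eigenvalues}
\label{sec:alg}

Fix a large even integer~$t$.  Let $E$ be a large multiple of
$b+\log I$, the multiple depending on~$t$.  Take $x$ and~$\delta$ from
Theorem~\ref{sep}, with $x\geqslant b^m$, and choose~$\nu$ by
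Theorem~\ref{vec}.  We may assume that $(4/3)^t$, and the quantities
$I^C$ and $x^C$ in those theorems, are at most $2^{E/10}$.  Let
$R\geqslant E$ be a power of~$2$ with $\log R\ll E$.  It will matter
that the exponents $O(1)$ do not depend on~$t$.

Put $\wt\nu=\sum c_ye_y$.  Let $P'$ and $P''$ be polynomials of degree
$(RE)^{O(1)}$, expanded into words with coefficients of total size
$\exp((RE)^{O(1)})$.  By \eqref{moment} and Theorem~\ref{samp},
\begin{equation} \label{factor}
\int P'(z)P''(z)Q(\chi)\,d\mu\ \approx\
\big(\wt\nu\,P'(\wt T)\big)\cdot\big(P''(\wt T)\,F_Q|_\Xi\big).
\end{equation}
We can make the error as small as $\exp(-(RE)^{O(1)})$ while keeping
$|\Xi|\leqslant I(RE)^{O(1)}$.  The right side is a row vector times a
column vector.  We use this twice, first to bound the size of the
spectrum and then to compute it.

\subsection{Covering the Spectrum}

The spectrum has a continuous part, so we cannot count its points.  We
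count small balls instead.

\begin{lemma}
  Outside a set of $\mu$-measure at most $2^{-20E}$, every~$\tau$ is
  moderate and $z(\tau)$ lies in a union of at most $I(RE)^{C_1}$
  Euclidean balls of radius $8/R$.
\end{lemma}

\begin{proof}
  By Theorem~\ref{vec}(a), the $\tau$ that are not moderate have
  measure at most $2^{-23E}$.  Put $\eta=2^{-21E}(3R)^{-d}$.  Call a
  point of the unit ball of~$\R^d$ \emph{heavy} if the set where $z$ is
  within $1/R$ of it has measure at least~$\eta$.  The other points are
  covered by at most $(3R)^d$ balls of measure less than~$\eta$, so
  together they have measure at most $2^{-21E}$.

  Let $z_1,\dots,z_M$ be a maximal set of heavy points at mutual
  distances at least $8/R$.  Then $M\leqslant(3R)^d$, and we must
  improve this bound.  Put $P_i(z)=(1-|z-z_i|^2/4)^{R^2J_0}$.  Then
  \[
  \int P_i^2\,d\mu\geqslant\eta\,e^{-J_0},\qquad
  0\leqslant\int P_iP_j\,d\mu\leqslant2^Ee^{-8J_0}\quad(i\ne j),
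  \]
  the second because $|z-z_i|^2+|z-z_j|^2\geqslant32/R^2$.  Choose an
  integer $J_0=E^{O(1)}$ with $\eta\,e^{7J_0}\geqslant2^{E+2}(3R)^d$.
  Any matrix whose entries are within $e^{-8J_0}$ of the
  $\int P_iP_j\,d\mu$ is then strictly diagonally dominant, so it has
  rank~$M$.  By~\eqref{factor}, one such matrix has rank at
  most~$|\Xi|$.  Hence $M\leqslant I(RE)^{O(1)}$.
\end{proof}

\subsection{One Round of the Algorithm}

Let $\mathcal G=R^{-1}\Z\cap[-1,1]$.  Choose
$\xi_1,\dots,\xi_t\in\mathcal G^d$ independently and uniformly.  For
each \emph{cell} $c\in\mathcal G^t$ put
\[
w_c(z)=\prod_{j=1}^t
\Big(1-\tfrac14\big(\langle\xi_j,z\rangle-c_j\big)^2\Big)^{R^2}.
\]
Since $\|z\|_1\leqslant1$ on the spectrum, $0\leqslant w_c\leqslant1$
there.  A round has three steps.
\begin{enumerate}
\item For every~$c$, compute $\int w_c\,d\mu$, $\int\zeta\,w_c\,d\mu$,
  and $\int|\zeta|^2w_c\,d\mu$ within $2^{-20E}$.  From them find the
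  mass, mean, and variance of the measure $w_c\mu$.
\item Keep the cells whose computed mass is at least $2^{-E}$ and whose
  computed variance is at most $2^{-3E}$.
\item Apply the test of Theorem~\ref{sep}(b) to the mean of each of
  these cells.  Output the mean if it passes.
\end{enumerate}

\begin{lemma}
  Every output is within $2^{-E}$ of $\zeta(\pi)$ for a moderate cusp
  form~$\pi$ of level~$H$.  Conversely, suppose $t\geqslant2C_1$ and
  $R\geqslant I^{1/(t-C_1)}E^{C_2}$, for a suitable constant~$C_2$.
  Then a given moderate cusp form with
  $\mu(\{\zeta(\pi)\})\geqslant2^{-E/10}$ is output with probability at
  least $1/2$.
\end{lemma}

\begin{proof}
  The integrals in Step~1 are at most~$2^E$.  So when the computed mass
  is at least $2^{-E}$, the computed mean and variance are correct
  within $2^{-10E}$.  For a cell that is kept, the true variance is at
  most $2^{1-3E}$.  As $\mu$ is positive, some $\zeta(\tau)$ is within
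  $2^{-E}$ of the computed mean.  The true mean has norm at most
  $2^{E+1}$ by Cauchy--Schwarz, so $\tau$ is moderate.  Step~3 thus
  decides correctly whether $\tau$ is cuspidal.

  For the converse, discard the exceptional set of the previous Lemma,
  and consider the balls that contain some remaining $z(\tau)$ with
  $\tau\ne\pi$.  We may assume $R\geqslant16/\delta$.  By
  Theorem~\ref{sep}(a), the center $z_i$ of such a ball differs from
  $z(\pi)$ by at least $\delta/2$ in some coordinate.  Put
  $\gamma=1+8\sqrt d+10\sqrt E$.  Varying that coordinate of~$\xi_j$
  alone shows
  \[
  \Pr\Big(|\langle\xi_j,z_i-z(\pi)\rangle|\leqslant\frac\gamma R\Big)
  \leqslant\frac{4\gamma/\delta+1}{2R+1}\leqslant\frac{E^C}R .
  \]
  The probability that this occurs for all~$j$, for some~$i$, is at
  most $I(RE)^{C_1}(E^C/R)^t$.  By the assumption on~$R$, this is at
  most $1/2$.

  Suppose it does not occur.  Choose~$c$ with
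  $|\langle\xi_j,z(\pi)\rangle-c_j|\leqslant1/R$ for all~$j$.  Then
  $w_c(z(\pi))\geqslant(3/4)^t$.  Every remaining $\tau\ne\pi$ has
  $|\langle\xi_j,z(\tau)\rangle-c_j|\geqslant10\sqrt E/R$ for some~$j$,
  so $w_c(z(\tau))\leqslant e^{-25E}$.  Thus $w_c\mu$ is an atom at
  $\zeta(\pi)$ of mass at least $2^{-E/5}$, plus a remainder of mass at
  most $2^{-19E}$.  By Cauchy--Schwarz and Theorem~\ref{vec}(a), the
  remainder has second moment at most $2^{-9E}$.  The variance, and the
  distance from the mean to $\zeta(\pi)$, are therefore at most
  $2^{-7E}$.  So this cell outputs~$\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Take the least~$R$ allowed by the last Lemma, and run $O(\log I)$
independent rounds.  By Theorem~\ref{vec}, with probability at least
$2/3$ they find all the cusp forms with $|\chi(\pi)|\leqslant\chi_0$.
Identify two outputs when their $z$-coordinates agree within
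$\delta/2$.  By Theorem~\ref{sep}(a), this leaves one entry for each
form found.  Newton's identities recover the Hecke polynomials at
primes of norm at most~$b$, with error $x^C2^{-E}\leqslant2^{-b}$.

It remains to bound the cost of Step~1.  Write $w_c=w'_{c'}w''_{c''}$,
where $c'$ and $c''$ are the two halves of~$c$.  Every integrand is a
sum of terms $w_cP(z)Q(\chi)$, for $E^{O(1)}$ monomials $PQ$ of degree
at most~$2$.  Form the row vectors and column vectors
\[
\wt\nu\,w'_{c'}(\wt T),\qquad w''_{c''}(\wt T)\,P(\wt T)\,F_Q|_\Xi .
\]
Each takes $O(tR^2)$ multiplications by a sparse matrix, hence time
$I(RE)^{O(1)}$.  We use exact dyadic arithmetic, and the entries have
$(RE)^{O(1)}$ bits.  The number of vectors and their length are
\[
(2R+1)^{t/2}E^{O(1)}=I^{1/2+O(1/t)}E^{O(t)},\qquad
|\Xi|\leqslant I^{1+O(1/t)}E^{O(1)}.
\]
By~\eqref{factor}, all the integrals are read off from the product of
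the matrix of rows and the matrix of columns.  Since
$\alpha\geqslant3/2$, forming these matrices and multiplying them takes
time $I^{\alpha+O(1/t)}E^{O(t)}$.  Steps~2 and~3 cost less.  Finally,
choose~$t$ large in terms of~$\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{test}}

Now take $R=E^{O(1)}$ with $R\geqslant20\sqrt E/\delta$.  The input
determines a point $z_0$, which we may assume is in the unit ball
of~$\R^d$.  Carry out Steps~1--3 for the single weight
\[
w(z)=(1-|z-z_0|^2/4)^{R^2}.
\]
By~\eqref{factor} this takes time $IE^{O(1)}$, and any output is
correct as before.  If the data belong to~$\pi$, then
$|z_0-z(\pi)|\leqslant1/R$, so $w(z(\pi))\geqslant3/4$.  By
Theorem~\ref{sep}(a), $w(z(\tau))\leqslant e^{-25E}$ for every moderate
$\tau\ne\pi$.  In the event of Theorem~\ref{vec}(c), the end of the
proof of the last Lemma shows that $\pi$ is output. \qed

\section{The Case of Subgroups of $\SL_3(\Z)$}

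For $\Gamma_0(N)\subset\SL_3(\Z)$, the cosets are the points of
$\mathbb P^2(\Z/N\Z)$, and $I=N^{2+o(1)}$.  A cusp form contributes to
the cohomology with trivial coefficients exactly when it has the
infinitesimal character of the trivial representation.  It then appears
in degrees $2$ and~$3$.  Finding these forms with modular symbols or
the well-rounded retract, followed by sparse linear algebra, takes
$N^{4+o(1)}$ field operations.  Under Hypothesis~Z, Theorem~\ref{main}
finds them numerically in time $N^{3.26}$, or $N^{25/8+\varepsilon}$
using \cite{Uzn} \cite{ABZ}.  Given a three-dimensional Galois
representation of conductor~$N$ whose Frobenius polynomials are known
at small primes, Theorem~\ref{test} looks for the matching form in time
$N^{2+\varepsilon}$.  This is about the time it takes to write down one
cochain.

\end{document}
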